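\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\tVect}{\mathbf{2Vect}}
\newcommand{\tSVect}{\mathbf{2SVect}}
\newcommand{\cov}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
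\newtheorem{lem}[equation]{Lemma}
\newtheorem*{IntroF}{Theorem \ref{thm:fermionic}}
\newtheorem*{IntroB}{Theorem \ref{thm:bosonic}}
\newtheorem*{IntroT}{Theorem \ref{thm:trivialization}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title{The Realization of 3+1d Anomalies by Symmetry Enriched Toric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every anomaly of a finite group $G$ that occurs in a (3+1)d fermionic topological order already occurs in one explicit stack of toric codes, which depends only on $G$. We also determine the anomalies of (3+1)d bosonic topological orders, and realize all of them by adding one $\Z/2$-gauge theory with an emergent fermion. The main step is to trivialize degree five twisted supercohomology by a single extension with abelian kernel, in such a way that the Dijkgraaf-Witten action on the kernel vanishes.
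\end{abstract}

\maketitle

\section{Introduction}

Topological orders in (3+1)d are remarkably rigid. Each of them is a gauge theory for a finite group, possibly with an emergent or a local fermion \cite{LKW,LW,JF}. This rigidity persists in the presence of a finite symmetry $G$. D\'ecoppet and Yu \cite{DY} described fermionic $G$-symmetry enriched topological orders ($G$-SETs) by crossed braided fusion 2-categories, and classified them by a surjection $H\twoheadrightarrow G$ and a class in the supercohomology group $\SH^4(\rB H)$. They also attached to every $G$-action an anomaly in a group $\SW^5(\rB G)$, and proved that it is the only obstruction to inserting $G$-defects.

Anomaly matching poses the inverse problem. Given an anomaly, one asks whether some topological order carries it, and how complicated that order has to be. For classes in $\rH^5(\rB G;\Cx)$ the answer is given by the symmetry extension construction of Wang, Wen, and Witten \cite{WWW}: an abelian gauge group always suffices \cite{Tac}. The fermionic version of this construction proposed in \cite[\S1.1]{DY} allows both a nonabelian gauge group and a Dijkgraaf-Witten twist.

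The strongest general result so far is due to Debray, Ye, and Yu \cite[Theorem A]{DYY}, see also \cite{DYY2} and, for two layers, \cite{KOT}. They realize every supercohomology class using three successive extensions, one for each layer. Each extension is built from the group produced by the previous one, so the argument neither makes the gauge group abelian nor controls its Dijkgraaf-Witten action. Abelian realizations have been found for particular groups, mostly cyclic ones \cite{CWY,WW,DYY}.

Our goal is to show that, for every finite group, neither complication is needed. No anomaly of a finite unitary symmetry forces a (3+1)d topological order to be nonabelian.

\subsection*{Notation}
Throughout, $G$ is a finite group generated by $d$ elements, and $\rH^*(G)$ denotes its cohomology with coefficients in $\Ft$. We set
\begin{equation}\label{eq:K}
m=2^{11}|G|^4,\qquad r=1+(d-1)|G|,\qquad K=(\Z/m)^r.
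\end{equation}
A \emph{fermionic} topological order is a nondegenerate $\tSVect$-central braided fusion 2-category. A \emph{bosonic} topological order is a nondegenerate braided fusion 2-category; it may contain an emergent fermion. We write $\fT_K=\cZ(\tVect_K)$ for the untwisted $K$-gauge theory, which is a stack of $r$ copies of the $\Z/m$ toric code. We write $\cS=\cZ(\tSVect)$ for the $\Z/2$-gauge theory with an emergent fermion. The Witt group and the super-Witt group are denoted by $\cW$ and $s\cW$.

\subsection{Results}

\subsubsection{(3+1)d $G$-SETs with Prescribed Anomaly}
We allow $G$ to mix with fermion parity through a class $\tau\in\rH^2(G)$. Anomalies then lie in the twisted group $\SW^{5+\tau}(\rB G)$. The lowest layer of such a class $\alpha$ is a homomorphism $\chi_\alpha:G\to s\cW$.

\begin{IntroF}
For $\alpha\in\SW^{5+\tau}(\rB G)$, the following are equivalent:
\begin{enumerate}
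\item $\alpha$ is the anomaly of a $(G,\tau)$-action on some fermionic topological order;
\item $\chi_\alpha$ is trivial;
\item $\alpha$ comes from $\SH^{5+\tau}(\rB G)$;
\item $\alpha$ is the anomaly of a $(G,\tau)$-action on $\tSVect\boxtimes\fT_K$.
\end{enumerate}
\end{IntroF}

\begin{rem}
The new implication is (3)$\Rightarrow$(4). The weaker (3)$\Rightarrow$(1) is the result of \cite{DYY} recalled above. The implication (1)$\Rightarrow$(2), raised as a possibility in \cite[\S4.4]{DY}, follows quickly from the classification in \cite{JF}. Its counterpart for spin cobordism is \cite[Theorem B]{DYY}, which extends \cite{CO}.
\end{rem}

Bosonic anomalies lie in $\rW^5(\rB G):=[\rB G,\rB\mathbf{4Vect}^\times]$, see \cite[\S4.4]{DY}, and their lowest layer is a homomorphism $\chi_\alpha:G\to\cW$. The kernel of $\cW\to s\cW$ is the group $\Z/16$ generated by the Ising categories \cite[\S5]{DNO}.

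\begin{IntroB}
For $\alpha\in\rW^5(\rB G)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is the anomaly of a $G$-action on some bosonic topological order;
\item $\chi_\alpha$ takes values in $\Z/16\subset\cW$;
\item $\alpha$ is the anomaly of a $G$-action on $\cS\boxtimes\fT_K$.
\end{enumerate}
If $\chi_\alpha$ is nontrivial, every bosonic topological order with anomaly $\alpha$ has an emergent fermion.
\end{IntroB}

For cyclic groups, this role of $\Z/16$ and of the emergent fermion was found on physical grounds by Yang and Cheng \cite{YC}.

\subsubsection{Abelian Symmetry Extensions}
Both theorems are consequences of a statement in homotopy theory. It also covers the twists by a class $w\in\rH^1(G)$ that describe anti-unitary symmetries.

\begin{IntroT}
There is an extension $1\to K\to H\to G\to 1$, with $K$ as in \eqref{eq:K}, such that for every twist $(w,\tau)$ the following pullback is zero:
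$$\SH^{5+(w,\tau)}(\rB G)=\SH^{5+(w,\tau)}(\rB G,\pt)\longrightarrow\SH^{5+(w,\tau)}(\rB H,\rB K).$$
\end{IntroT}

Vanishing on $\rB H$ provides an abelian gauge theory. Vanishing relative to $\rB K$ says that its Dijkgraaf-Witten action can be taken to be zero. We treat higher degrees in \S\ref{sec:higher}, so that \cite[Theorem A]{DYY} holds with an abelian kernel in its entire range.

\begin{rem}
The proof of Theorem \ref{thm:trivialization} uses no higher category theory. The passage to topological orders uses the published classification recalled as Theorem \ref{thm:JF}, and shares the foundations of \cite{JF,DY}. As in \cite{DY}, we make no claim about topological orders with anti-unitary symmetry.
\end{rem}

\section{Preliminaries}

\subsection{Supercohomology}\label{sec:SH}
By a \emph{$G$-spectrum} we mean a local system of spectra on $\rB G$. For a $G$-spectrum $M$, we write $M^{hG}$ for its spectrum of sections and $M^{\red}$ for the fiber of $M^{hG}\to M$. We write $M\cov{j}$ for the cover of $M$ that retains the homotopy groups in degrees $\geq j$. If $X$ is a $G$-space, $M^X$ is the $G$-spectrum of maps from $X$ to $M$. Thus $\pi_0(M^X)^{hG}$ is the twisted $M$-cohomology of $X_{hG}$, and $\pi_0(M^X)^{\red}$ is that of the pair $(X_{hG},X)$. The Eilenberg-Mac\,Lane $G$-spectrum with a $G$-module $N$ in degree $i$ is denoted by $N[i]$.

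The group $\SH^{k+(w,\tau)}(\rB G)$ is $\pi_0D^{hG}$ for a $G$-spectrum $D$ whose nonzero homotopy groups are
$$\pi_{k-2}D=\Z/2,\qquad \pi_{k-1}D=\Z/2,\qquad \pi_kD=\Cx.$$
The image $a\in\rH^{k-2}(G)$ of a class is its \emph{Majorana layer}. The first $k$-invariant of $D$ imposes the relation \cite{WG,DYY}
\begin{equation}\label{eq:relation}
\Sq^2a=\tau a+w\,\Sq^1a.
\end{equation}
We use nothing else about $D$. It will be convenient to make its homotopy groups finite.

\begin{lem}\label{lem:finitemodel}
Let $n=4|G|$ and $k\geq5$. There is a map of $G$-spectra $D_n\to D$ that is an isomorphism on $\pi_i$ for $i\neq k$, is the inclusion $\mu_n\subset\Cx$ on $\pi_k$, and is surjective on $\pi_0(-)^{hG}$.
\end{lem}
\begin{proof}
The truncation $D_{<k}$ is an extension of two $G$-spectra whose identity maps are killed by $2$, so its identity map is killed by $4$. Hence the $k$-invariant $D_{<k}\to\Cx[k+1]$ lifts to $\mu_4[k+1]$. For $4\mid\ell$, let $D_\ell$ be the fiber of the resulting map $D_{<k}\to\mu_\ell[k+1]$. The obstruction to lifting a class from $D$ to $D_\ell$ lies in $\rH^k(G;\Cx/\mu_\ell)$. The projection $\Cx/\mu_4\to\Cx/\mu_n$ is isomorphic to the $|G|$-th power map of $\Cx$, so it induces zero on $\rH^k(G;-)$. The obstruction therefore vanishes for $\ell=n$.
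\end{proof}

\subsection{Topological Orders in Families}
The spectrum $\rB\mathbf{4SVect}^\times$ has $\pi_1=s\cW$ and $\pi_2=0$, and its simply connected cover represents $\SH^5$ \cite[\S4.4]{DY}. Fermion parity makes it a local system on $\rB^2\Z/2$. For a connected space $X$ with a map $\tau:X\to\rB^2\Z/2$, we obtain a twisted cohomology group and an exact sequence
\begin{equation}\label{eq:SW}
\SH^{5+\tau}(X)\longrightarrow\SW^{5+\tau}(X)\xrightarrow{\ \alpha\mapsto\chi_\alpha\ }\Hom(\pi_1X,s\cW).
\end{equation}
An \emph{$(X,\tau)$-family} of fermionic topological orders is a map $X\to\rB\mathrm{Aut}^{\mathrm{br}}(\fB)$, for a fermionic topological order $\fB$, whose induced action on the sylleptic center $\tSVect$ is identified with $\tau$. For $X=\rB G$ we call it a $(G,\tau)$-action.

The next result is \cite[Theorem 8]{JF}, in the equivariant and bosonic forms given after it there, restricted to theories with a single vacuum. The relative groups below are called reduced cohomology groups in that paper. See also \cite{JF2} for the descent statement and \cite[\S2]{DYY} for twisted actions.

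\begin{thm}[Johnson-Freyd]\label{thm:JF}\leavevmode
\begin{enumerate}
\item The $(X,\tau)$-families of fermionic topological orders are classified, compatibly with pullback, by a fibration $Y\to X$ whose fiber is the classifying space of a finite group, together with a class in $\SW^{5+\tau}(X,Y)$. The anomaly of the family is the image of this class in $\SW^{5+\tau}(X)$. The zero class in $\SW^5(\pt,\rB K)\cong\SH^4(\rB K)$ gives $\tSVect\boxtimes\fT_K$.
\item Bosonic topological orders with a $G$-action are the families over $X=\rB G\times\rB^2\Z/2$, twisted by the second projection $\kappa$. The group $\rW^5(\rB G)$ is the summand $\SW^{5+\kappa}(X,\pt\times\rB^2\Z/2)$ of $\SW^{5+\kappa}(X)$, and the anomaly of the action is the component of the anomaly of the family in this summand. For the constant map $\rB K\to\rB^2\Z/2$, the zero class in $\SW^{5+\kappa}(\rB^2\Z/2,\rB K)$ gives $\cS\boxtimes\fT_K$.
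\end{enumerate}
\end{thm}

Concretely, a class in $\SW^{5+\tau}(X,Y)$ is an anomaly on $X$ with a null-homotopy of its pullback to $Y$. When $X=\rB G$, we have $Y=\rB H$ for a finite group $H$ surjecting onto $G$. If $\tau$ and the anomaly vanish, these are the data of \cite[\S4.2]{DY}.

\subsection{The Universal Abelian Extension}
Write $G=F/R$ with $F$ free of rank $d$. The relation module $L=R/[R,R]$ is free abelian of rank $r$. We consider the groups
$$H_\infty=F/[R,R],\qquad H_\ell=H_\infty/\ell L,\qquad H=H_m.$$
The kernel of $H\to G$ is $L/mL\cong K$. The fibers of $\rB F$, $\rB H_\infty$, and $\rB H_\ell$ over $\rB G$ are $G$-spaces
$$\Gamma\longrightarrow J\longrightarrow J_\ell.$$
Here $\Gamma$ is the Cayley graph, on which $G$ acts freely, $J=\rB L$ is an $r$-torus, and $J_\ell=\rB(L/\ell L)$. Forgetting the action, $\Gamma\to J$ is equivalent to the inclusion of the 1-skeleton. In particular, $J$ is stably a wedge of spheres, and $\Gamma$ is the summand formed by the spheres of dimension at most one.

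Put $V=L/2L$ and $U=\rH^1(\Gamma;\Ft)=V^*$. For an $\Ft G$-module $N$, there is a natural $\rH^*(G)$-linear map
\begin{equation}\label{eq:rho}
\rho:\rH^p(G;N\otimes U)\cong\rH^{p+2}(\rB G,\rB F;N)\longrightarrow\rH^{p+2}(G;N).
\end{equation}
It is the cup product with the extension class in $\rH^2(G;V)$. As $\rB F$ is a graph, $\rho$ is an isomorphism for $p\geq1$. This is the classical cup product reduction theorem \cite{EM}.

\section{The Trivialization of Supercohomology Classes}

We first work with the torus $J$ and pass to a finite group at the end. The top layer of a class can be removed by a linear argument. The difficulty lies in the Majorana layer, which has to be removed in a way that leaves nothing behind in the Gu-Wen layer.

\subsection{A Single Layer}
It is known that abelian extensions kill ordinary cohomology \cite{Op,Tac}. We need the following refinement of that argument.

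\begin{lem}\label{lem:onelayer}
Let $N$ be a $G$-module and $M=N[i]^J$. For $j\geq2$, the map $\pi_0M\cov{j}^{hG}\to\pi_0M\cov{j-1}^{hG}$ is zero.
\end{lem}
\begin{proof}
We work in the derived category of $G$-modules, where $M$ is a module over $A=C^*(J;\Z)$. There is a triangle $C_*(\Gamma)\to\Z\xrightarrow{e}L[2]$. Let $u:\Z\to M\cov{j}$ be a map. The complex $C_*(\Gamma)$ consists of free modules in degrees $0$ and $1$, so $u$ vanishes on it. Thus $u=u'e$ for some $u':L[2]\to M\cov{j}$.

Restriction to $\Gamma$ identifies $A\cov{-1}$ with $C^*(\Gamma;\Z)$. The action map $M\cov{j}\otimes A\cov{-1}\to M$ lifts uniquely to $M\cov{j-1}$, by connectivity. Hence the image of $u$ is the composite
$$\Z\xrightarrow{e\otimes1}L[2]\otimes A\cov{-1}\xrightarrow{u'\otimes\mathrm{id}}M\cov{j}\otimes A\cov{-1}\longrightarrow M\cov{j-1}.$$
The first arrow is an element of $\rH^2(\Gamma_{hG};L)=\rH^2(F;L)=0$.
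\end{proof}

\subsection{The Majorana Layer}
In this subsection, $D$ is any $G$-spectrum with homotopy groups concentrated in degrees $3$, $4$, $5$ and with $\pi_3D=\Z/2$. Note that $\pi_2D^\Gamma=U$.

Let $P\subset U^{\otimes3}$ be the span of the cubes $u\otimes u\otimes u$. We view its elements as trilinear forms on $V$. Restriction to the diagonal defines a map of $G$-modules $P\to U$, which sends $u^{\otimes3}$ to $u$.

\begin{lem}\label{lem:cubicmap}
The map $P\to U$ factors as a composite of $G$-module maps $P\to\pi_2D^J\to\pi_2D^\Gamma=U$.
\end{lem}
\begin{proof}
Let $\iota:S^3\to D$ generate $\pi_3D$. A class $\lambda\in\rH^1(J;\Z)$ is a map $J\to S^1$, and so gives a stable map $J_+\to S^1$. Let $q(\lambda)\in\pi_2D^J$ be the composite of its double suspension with $\iota$. Since the class of $\iota$ is $G$-invariant and has order two, the function $q$ is $G$-equivariant and $2q(\lambda)=0$. The restriction of $q(\lambda)$ to $\Gamma$ is $\lambda$ modulo $2$.

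Choose a basis $\lambda_1,\dots,\lambda_r$ of $\rH^1(J;\Z)$, identifying $J$ with $(S^1)^r$. The projections $p_I:J_+\to\bigwedge_{i\in I}S^1$, for $I\subset\{1,\dots,r\}$, split $J_+$ stably. We may therefore write uniquely
$$q(\lambda_1+\dots+\lambda_r)=\sum_If_I\circ p_I,\qquad f_I\in\pi_{|I|+2}D.$$
Here $2f_I=0$, and $f_I=0$ unless $1\leq|I|\leq3$. Precomposing with the self-map of $J$ that has degree $n_i$ on the $i$-th circle gives
$$q\Big(\sum_in_i\lambda_i\Big)=\sum_{1\leq|I|\leq3}\Big(\prod_{i\in I}n_i\Big)f_I\circ p_I.$$
So $q(\lambda)$ depends only on the reduction $u\in U$ of $\lambda$. Modulo $2$, each product $\prod_{i\in I}n_i$ above is a coordinate of the tensor $u^{\otimes3}$. Hence $u^{\otimes3}\mapsto q(\lambda)$ extends to an additive map on $P$. It is equivariant because the cubes span $P$.
\end{proof}

The map $P\to U$ has no reason to split equivariantly. The key point is that the classes we need can nevertheless be lifted. We prove this in Appendix \ref{sec:lifting}.

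\begin{prop}\label{prop:lift}
Let $\tilde a\in\rH^1(G;U)$. If $a=\rho(\tilde a)\in\rH^3(G)$ satisfies \eqref{eq:relation} for some $w$ and $\tau$, then $\tilde a$ lifts to $\rH^1(G;P)$.
\end{prop}

\begin{prop}\label{prop:torus}
Let $\alpha\in\pi_0D^{hG}$ be a class whose image $a\in\rH^3(G)$ satisfies \eqref{eq:relation}. Then $\alpha$ vanishes in $\pi_0(D^J\cov{2})^{hG}$.
\end{prop}
\begin{proof}
For a $G$-space $X$, the map $D\to D^X$ lifts uniquely to $D^X\cov{3}$. Let $\alpha_X\in\pi_0(D^X\cov{3})^{hG}$ be the image of $\alpha$. There is an exact sequence, natural in $X$ and $D$,
\begin{equation}\label{eq:boundary}
\rH^1(G;\pi_2D^X)\xrightarrow{\ \partial\ }\pi_0(D^X\cov{3})^{hG}\longrightarrow\pi_0(D^X\cov{2})^{hG}.
\end{equation}

First take $X=\Gamma$. Then $D^\Gamma\cov{2}=D^\Gamma$, and the last group is the $D$-cohomology of the graph $\rB F$, which is zero. Hence $\alpha_\Gamma=\partial\tilde a$ for some $\tilde a\in\rH^1(G;U)$. If $D$ is replaced by its quotient $\Ft[3]$, the map $\partial$ becomes $\rho$. Naturality thus gives $\rho(\tilde a)=a$.

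By Proposition \ref{prop:lift} and Lemma \ref{lem:cubicmap}, the class $\tilde a$ lifts to a class $\hat a\in\rH^1(G;\pi_2D^J)$. The difference $\beta=\alpha_J-\partial\hat a$ restricts to zero on $\Gamma$. It therefore comes from the fiber of
$$D^J\cov{3}\longrightarrow D^\Gamma\cov{3}.$$
This map is surjective on homotopy groups, as $\Gamma$ is a stable summand of $J$. The remaining spheres in $J$ have dimension at least two, so the fiber is $\rH^2(J;N)[3]$, where $N=\pi_5D$. The same description holds with $N[5]=D\cov{5}$ in place of $D$, and the map $N[5]\to D$ identifies the two fibers. Consequently, $\beta$ comes from $\pi_0(N[5]^J\cov{3})^{hG}$.

Lemma \ref{lem:onelayer} now shows that $\beta$ vanishes in $\pi_0(D^J\cov{2})^{hG}$. So does $\partial\hat a$, by \eqref{eq:boundary}, and hence so does $\alpha_J$.
\end{proof}

\begin{rem}
Physically, $\pi_2D^J$ is a group of (2+1)d fermionic invertible phases protected by $L$. The class $\hat a$ decorates the $G$-defects with such phases. The Majorana layer of the anomaly only prescribes the bottom layer $\tilde a$ of this decoration. Proposition \ref{prop:lift} says that the other two layers can be filled in consistently with the fusion of defects.
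\end{rem}

\subsection{Passing to a Finite Gauge Group}
For an abelian group $A$, let $Q^q_\ell(A)$ be the kernel of $\rH^q(J_\ell;A)\to\rH^q(J;A)$.

\begin{lem}\label{lem:transition}
Suppose that $\ell A=0$. Then $\rH^q(J_\ell;A)\to\rH^q(J;A)$ is surjective, and $Q^q_\ell(A)=0$ for $q\leq1$. If also $fA=0$, then $Q^q_\ell(A)\to Q^q_{\ell f}(A)$ is zero.
\end{lem}
\begin{proof}
The lens space $\rB\Z/\ell$ has one cell in each dimension, with boundary maps $0$ and $\ell$, and its 1-skeleton is $\rB\Z$. The map $\rB\Z/\ell f\to\rB\Z/\ell$ has degree $f^j$ on the cells of dimensions $2j$ and $2j+1$. Now take $r$-fold products. The cellular cochain complexes with coefficients in $A$ have zero differential. The group $Q^q_\ell(A)$ consists of the cochains supported on product cells having a factor of dimension at least two. On these cells, the transition map is divisible by $f$.
\end{proof}

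\begin{thm}\label{thm:trivialization}
For every twist $(w,\tau)$, the pullback $\SH^{5+(w,\tau)}(\rB G,\pt)\to\SH^{5+(w,\tau)}(\rB H,\rB K)$ is zero.
\end{thm}
\begin{proof}
By Lemma \ref{lem:finitemodel}, we may work with the $G$-spectrum $D=D_n$, where $n=4|G|$. Let $\alpha\in\pi_0D^{\red}$. On $G$-spectra with $\pi_0=\pi_1=0$, the functors $\pi_0(-)^{\red}$ and $\pi_0(-)^{hG}$ agree. Proposition \ref{prop:torus} therefore shows that $\alpha$ vanishes in $\pi_0(D^J)^{\red}$. We must show that it vanishes in $\pi_0(D^{J_m})^{\red}$.

Let $\Phi_\ell(D)$ be the fiber of $D^{J_\ell}\to D^J$. The pullback of $\alpha$ to $J_n$ comes from a class $\varphi\in\pi_0\Phi_n(D)^{\red}$. It suffices to prove that $\varphi$ dies in $\Phi_m(D)$.

Consider one layer $A=\pi_iD$. Suppose that $n\mid\ell$ and $fA=0$. By Lemma \ref{lem:transition},
$$\pi_{i-q}\Phi_\ell(A[i])=Q^q_\ell(A),$$
which is zero in degrees above $i-2$. The functor $\pi_0(-)^{\red}$ vanishes on $G$-spectra concentrated in degrees $\leq0$. So every class in $\pi_0\Phi_\ell(A[i])^{\red}$ comes from the cover $\Phi_\ell(A[i])\cov{1}$. The transition from $\ell$ to $\ell f$ is zero on homotopy groups, and so it moves a class from the cover $\cov{j}$ to the cover $\cov{j+1}$. It follows that the transition from $\ell$ to $\ell f^{i-2}$ is zero on $\pi_0\Phi_\ell(A[i])^{\red}$.

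We apply this with $(i,f)=(3,2)$, $(4,2)$, and $(5,n)$ in turn. The image of $\varphi$ comes first from $\Phi_{2n}(D\cov{4})$, then from $\Phi_{8n}(D\cov{5})$, and finally vanishes in $\Phi_{8n^4}(D)$. Since $8n^4=m$, this concludes the proof.
\end{proof}

\subsection{Digression: Higher Degrees}\label{sec:higher}
Above degree five, there is enough room to obtain an abelian kernel from Lemma \ref{lem:onelayer} alone.

\begin{prop}
For $k\geq6$, there is an integer $\ell$ such that $\SH^{k+(w,\tau)}(\rB G)\to\SH^{k+(w,\tau)}(\rB H_\ell)$ is zero for every twist.
\end{prop}
\begin{proof}
Let $D=D_n$ be as in Lemma \ref{lem:finitemodel}, and put $M_i=(D\cov{i})^J$. As $J$ is stably a wedge of spheres, the map $M_i\to(\pi_iD)[i]^J$ is surjective on homotopy groups. Hence its fiber remains $M_{i+1}$ after applying $\cov{j}$ to all three terms. By Lemma \ref{lem:onelayer}, for $j\geq2$ the image of $\pi_0M_i\cov{j}^{hG}$ in $\pi_0M_i\cov{j-1}^{hG}$ comes from $\pi_0M_{i+1}\cov{j-1}^{hG}$. We start from $i=j=k-2$ and apply this three times, which is possible as $k-4\geq2$. Thus every class in $\pi_0D^{hG}$ vanishes in $\pi_0(D^J)^{hG}$.

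We pass to $H_\ell$ as in the proof of Theorem \ref{thm:trivialization}, with $(-)^{hG}$ in place of $(-)^{\red}$. The homotopy group in degree zero now contributes as well, so the layer $\pi_iD$ requires $i-1$ transitions.
\end{proof}

\section{3+1d $G$-SETs with Prescribed Anomaly}

\subsection{Fermionic Topological Orders}

\begin{thm}\label{thm:fermionic}
For $\alpha\in\SW^{5+\tau}(\rB G)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is the anomaly of a $(G,\tau)$-action on some fermionic topological order;
\item $\chi_\alpha$ is trivial;
\item $\alpha$ comes from $\SH^{5+\tau}(\rB G)$;
\item $\alpha$ is the anomaly of a $(G,\tau)$-action on $\tSVect\boxtimes\fT_K$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:JF}, the anomaly $\alpha$ of a family over any connected space $X$ vanishes on the total space of a fibration $Y\to X$ with connected fiber. The map $\pi_1Y\to\pi_1X$ is surjective, so $\chi_\alpha$ is trivial. This proves (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is the exactness of \eqref{eq:SW}, and (4)$\Rightarrow$(1) is clear.

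Assume (3), and represent $\alpha$ by a supercohomology class trivialized at the base point of $\rB G$. Theorem \ref{thm:trivialization} gives a null-homotopy of its pullback to $\rB H$, whose restriction to $\rB K$ is the trivialization pulled back from the base point. These data define a class in $\SW^{5+\tau}(\rB G,\rB H)$. Its image in $\SW^{5+\tau}(\rB G)$ is $\alpha$, and its restriction to $(\pt,\rB K)$ is zero. By Theorem \ref{thm:JF}(1), it describes a $(G,\tau)$-action on $\tSVect\boxtimes\fT_K$ with anomaly $\alpha$.
\end{proof}

\begin{rem}
Taking $X=S^1$ in the first paragraph shows that $\pi_1\rB\mathrm{Aut}^{\mathrm{br}}_{\tSVect}(\fB)\to s\cW$ is trivial for every fermionic topological order $\fB$. This is the possibility mentioned in \cite[\S4.4]{DY}. The second paragraph shows that the fermionic Wang-Wen-Witten ansatz of \cite{DY} loses no anomalies if the gauge group is required to be abelian and its class in $\SH^4(\rB K)$ is required to vanish.
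\end{rem}

\begin{ex}
If $G$ is cyclic, then $r=1$ and a single toric code carries every realizable anomaly. For $G=\Z/2$ and $\tau\neq0$, the gauge group $\Z/4$ is already enough \cite{CWY,DYY}, so our value of $m$ is far from minimal. For a two-generated group such as $A_5$, the theorem uses $|G|+1$ toric codes.
\end{ex}

\subsection{Bosonic Topological Orders}

\begin{thm}\label{thm:bosonic}
For $\alpha\in\rW^5(\rB G)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is the anomaly of a $G$-action on some bosonic topological order;
\item $\chi_\alpha$ takes values in $\Z/16\subset\cW$;
\item $\alpha$ is the anomaly of a $G$-action on $\cS\boxtimes\fT_K$.
\end{enumerate}
If $\chi_\alpha$ is nontrivial, every bosonic topological order with anomaly $\alpha$ has an emergent fermion.
\end{thm}
\begin{proof}
Let $X=\rB G\times\rB^2\Z/2$, and view $\alpha$ as a class in $\SW^{5+\kappa}(X,\pt\times\rB^2\Z/2)$. Its restriction along $\rB G\to X$ is a class $\alpha'\in\SW^5(\rB G,\pt)$, and $\chi_{\alpha'}$ is the composite of $\chi_\alpha$ with $\cW\to s\cW$. Thus (2) holds if and only if $\chi_{\alpha'}$ is trivial.

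If (1) holds, restricting the corresponding family to $\rB G$ gives a fermionic $G$-action with anomaly $\alpha'$. Theorem \ref{thm:fermionic} then yields (2).

If (2) holds, then $\alpha'$ lifts to $\SH^5(\rB G,\pt)$, and so vanishes on $(\rB H,\rB K)$ by Theorem \ref{thm:trivialization}. The composite $\rB H\to\rB G\to X$ has fiber $\rB(K\times\Z/2)$. We obtain a class in $\SW^{5+\kappa}(X,\rB H)$ that maps to $\alpha$ and restricts to zero on $(\rB^2\Z/2,\rB K)$. Theorem \ref{thm:JF}(2) now gives (3), which in turn implies (1).

Finally, suppose that a theory with anomaly $\alpha$ has no emergent fermion. The fiber of its fibration $Y\to X$ is the groupoid of super fiber functors on its line operators. As these form a Tannakian category, every such functor factors through $\mathbf{Vect}$. Hence $Y=\rB H'\times\rB^2\Z/2$ for a finite group $H'$ surjecting onto $G$. By Theorem \ref{thm:JF}(2), $\alpha$ vanishes in $\rW^5(\rB H')$, so $\chi_\alpha$ is trivial.
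\end{proof}

\appendix

\section{A Lifting Property}\label{sec:lifting}

This appendix proves Proposition \ref{prop:lift}. Let $S_j\subset U^{\otimes j}$ be the $G$-module of symmetric $j$-linear forms on $V$. There is a map of $G$-modules
$$\dg:S_2\to U,\qquad \dg(s)(v)=s(v,v).$$
We write $\rho^2:\rH^p(G;U\otimes U)\to\rH^{p+4}(G)$ for the iterate of \eqref{eq:rho}, which is an isomorphism for $p\geq1$. We apply it to classes with coefficients in $S_2$ through the inclusion $S_2\subset U\otimes U$.

We first lift to quadratic tensors. The argument combines Steenrod's construction of the squaring operations \cite{SE} with the Smith theory of the join of $\Gamma$ with itself.

\begin{lem}\label{lem:quadratic}
Let $a\in\rH^3(G)$. There are classes $s\in\rH^1(G;S_2)$ and $s'\in\rH^2(G;S_2)$ such that
$$\rho(\dg\,s)=a,\qquad \rho^2(s)=\Sq^2a,\qquad \rho(\dg\,s')=\Sq^1a.$$
\end{lem}
\begin{proof}
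Let $C$ be the cone on $\Gamma$, and let
$$Y=(C\times\Gamma)\cup(\Gamma\times C)\subset C\times C.$$
This is a 3-dimensional complex. The group $\Pi=G\times C_2$ acts on it, with $G$ acting diagonally and the generator $\sigma$ of $C_2$ swapping the factors. We use Borel equivariant cohomology with coefficients in $\Ft$, and write $\rH^*(C_2)=\Ft[t]$.

\smallskip\noindent\emph{Step 1: The singular set.}
The group $G$ acts freely on $Y$. A nontrivial stabilizer in $\Pi$ is therefore generated by an element $(g,\sigma)$ with $g^2=1$. The fixed set of this element is $\Gamma_g=\{(x,gx):x\in\Gamma\}$. These graphs are disjoint, and $\Gamma_1$ is the diagonal. Let $Z$ be their union. Since $\Pi$ acts freely away from $Z$, we have
\begin{equation}\label{eq:smith}
\rH^k_\Pi(Y,Z)=0\qquad\text{for }k\geq4.
\end{equation}
The stabilizer of $\Gamma_g$ is the product of the centralizer $C_G(g)$, which acts freely, and $\langle(g,\sigma)\rangle$, which acts trivially. The components of $Z_{h\Pi}$ are thus the spaces $\Gamma/C_G(g)\times\mathbb{RP}^\infty$. On each of them, $t$ restricts to the generator of $\rH^1(\mathbb{RP}^\infty)$.

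On such a component, $a$ restricts to $a_0t^3+a_1t^2$, where $a_i$ is a class of degree $i$ on the graph. By the Cartan formula,
$$\Sq^1a=a_0t^4,\qquad \Sq^2a=a_0t^5+a_1t^4,\qquad a^2=a_0t^6$$
there. It follows that the two classes
\begin{equation}\label{eq:twoclasses}
\Sq^2a+a\,t^2\in\rH^5(\Pi),\qquad a^2+(\Sq^1a)\,t^2\in\rH^6(\Pi)
\end{equation}
vanish on $Z$. By \eqref{eq:smith}, they vanish on $Y$.

\smallskip\noindent\emph{Step 2: Restriction to the diagonal.}
The cohomology of $(C,\Gamma)$ is $U$ in degree $2$, and that of $(C\times C,Y)$ is $U\otimes U$ in degree $4$. Restriction to the diagonal gives a map in the derived category of $G$-modules
$$E:=C^*_{C_2}(C\times C,Y)\longrightarrow C^*_{C_2}(C,\Gamma)\simeq\bigoplus_{j\geq0}U\,t^j,$$
where $U\,t^j$ lies in cohomological degree $j+2$. The cohomology of $E$ starts in degree $4$, where it is $(U\otimes U)^{C_2}=S_2$.

The map is an isomorphism in degrees $\geq5$, because $C_2$ acts freely away from $\Gamma_1$ and so $\rH^k_{C_2}(Y,\Gamma_1)=0$ for $k\geq4$. In degree $4$, it is $\dg:S_2\to U\,t^2$. Indeed, $S_2$ is spanned by the tensors $u\otimes u$. The equivariant square of $u\in\rH^2(C,\Gamma)$ lifts $u\otimes u$, and restricts on the diagonal to $\sum_i\Sq^i(u)\,t^{2-i}=u\,t^2$.

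Taking $G$-cohomology, we obtain an exact sequence
\begin{equation}\label{eq:exactS2}
\rH^{k-4}(G;S_2)\longrightarrow\rH^k_\Pi(C\times C,Y)\longrightarrow\bigoplus_{j\geq3}\rH^{k-2-j}(G;U)\,t^j.
\end{equation}
For a class coming from $s\in\rH^{k-4}(G;S_2)$, the coefficient of $t^2$ in its restriction to the diagonal is $\dg\,s$.

\smallskip\noindent\emph{Step 3: Lifting.}
Let $k\geq5$, and let $c=c'+c''t^2\in\rH^k(\Pi)$, with $c',c''\in\rH^*(G)$, be a class that vanishes on $Y$. Lift it to $x\in\rH^k_\Pi(C\times C,Y)$. Write the restriction of $x$ to the diagonal as $\sum_{j=0}^{k-2}x_jt^j$, with $x_j\in\rH^{k-2-j}(G;U)$. Then $\rho(x_j)$ is the coefficient of $t^j$ in $c$. For $3\leq j\leq k-3$, the injectivity of $\rho$ gives $x_j=0$.

The remaining class $x_{k-2}\in\rH^2(\rB G,\rB F)$ maps to zero in $\rH^2(G)$, as $k-2\geq3$. It is therefore the coboundary of some $\xi\in\rH^1(F)$. Extend $\xi t^{k-2}\in\rH^{k-1}_\Pi(\Gamma_1)$ by zero to $Z$, and then to $Y$ using \eqref{eq:smith}. Subtracting the coboundary of this extension from $x$ does not change $c$, and arranges that $x_j=0$ for all $j\geq3$.

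By \eqref{eq:exactS2}, the class $x$ now comes from some $s\in\rH^{k-4}(G;S_2)$, and $\rho(\dg\,s)=\rho(x_2)=c''$. After restriction from $\Pi$ to $G$, the map $\rH^k_G(C\times C,Y)\to\rH^k(G)$ is $\rho^2$, by the K\"unneth formula. Hence $\rho^2(s)=c'$. Applying this to the two classes \eqref{eq:twoclasses} proves the lemma.
\end{proof}

The relation \eqref{eq:relation} is what allows us to go from quadratic to cubic tensors.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
For $\theta\in S_3$, the expression $\theta(v,v,v')$ is bilinear in $(v,v')$, as we are in characteristic two. This defines a map of $G$-modules $\gamma:S_3\to U\otimes U$. In a basis, it sends $\theta$ to the matrix $(\theta_{iij})$, so it is surjective.

We claim that $P=\gamma^{-1}(S_2)$. The cubes lie in $\gamma^{-1}(S_2)$, which has dimension $r+\binom r2+\binom r3$. Their span has this same dimension, since the square-free monomials of degrees $1$, $2$, and $3$ are linearly independent functions on $U$. We thus have an exact sequence
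$$0\longrightarrow P\xrightarrow{(\mathrm{incl},\,\gamma)}S_3\oplus S_2\xrightarrow{\gamma+\mathrm{incl}}U\otimes U\longrightarrow0,$$
and the map $P\to U$ is $\dg\circ\gamma$.

Let $s$ and $s'$ be as in Lemma \ref{lem:quadratic}. As $\rho$ is injective on $\rH^1(G;U)$, we have $\dg\,s=\tilde a$. By the exact sequence, it suffices to show that the image $\bar s\in\rH^1(G;U\otimes U)$ of $s$ lies in the image of $\rH^1(G;S_3)$ under $\gamma$.

Define a map of $G$-modules $\mu:S_2\otimes U\to S_3$ by
$$\mu(b\otimes u)(v_1,v_2,v_3)=b(v_1,v_2)u(v_3)+b(v_2,v_3)u(v_1)+b(v_3,v_1)u(v_2).$$
Setting $v_1=v_2$ shows that $\gamma\mu=\dg\otimes\mathrm{id}$. By \eqref{eq:rho}, there is a class $y\in\rH^1(G;S_2\otimes U)$ with
$$\rho(y)=\tau s+ws'\in\rH^3(G;S_2).$$
Using the naturality and $\rH^*(G)$-linearity of $\rho$, and then \eqref{eq:relation}, we find
$$\rho^2(\gamma\mu\,y)=\rho\big(\dg(\tau s+ws')\big)=\tau a+w\,\Sq^1a=\Sq^2a=\rho^2(\bar s).$$
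Since $\rho^2$ is injective on $\rH^1(G;U\otimes U)$, we conclude that $\bar s=\gamma(\mu y)$.
\end{proof}

\end{document}
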